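# A short proof of Libine's localization theorem for non-compact Hamiltonian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libine proved that the Berline–Vergne formula holds, in the sense of distributions, on a subanalytic Hamiltonian manifold with proper moment map and "no zeroes at infinity". We give a proof with no boundary terms to estimate. After multiplication by one invariant polynomial, the integrand is cohomologous to a compactly supported form, and the classical formula applies. The hypothesis on zeroes at infinity turns out to be unnecessary.

## 1. The theorem

Let $G$ be a compact Lie group with maximal torus $T$, and let $\mathfrak g$ and $\mathfrak t$ be their Lie algebras. Fix an invariant inner product on $\mathfrak g$. Let $(M,\omega,\mu)$ be a Hamiltonian $G$-manifold of dimension $2n$, oriented by $\omega^n$.

For $X\in\mathfrak g$, let $V_X$ be the induced vector field, $\iota_X$ the contraction with it, and $M^X$ its zero set. Put $\mathfrak g_m=\{X:V_X(m)=0\}$ and $\mathfrak t_m=\mathfrak t\cap\mathfrak g_m$.

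A *polynomial form* is a $G$-equivariant polynomial map from $\mathfrak g$ to the smooth complex differential forms on $M$. The equivariant differential is $(D\beta)(X)=(d+\iota_X)\beta(X)$, and $D^2=0$. The moment map satisfies $d\mu(X)=-\iota_X\omega$, so $\tilde\omega(X)=\mu(X)+\omega$ is $D$-closed. The integral of a form means the integral of its top-degree part.

*Definable* means definable in a fixed polynomially bounded o-minimal structure on the real field [DM]. Semialgebraic sets form one such structure, and the sets called subanalytic in [L] form another.

Let $e_X$ be the equivariant Euler form of the normal bundle of $M^X$, evaluated at $X$. We absorb all constants into $e_X$, so that the classical formula (2) below has none. The factor $1/e_X$ is written $(-2\pi i)^n/\chi(X)$ in [L]. Finally, put
$$\mathfrak g^\circ=\operatorname{Ad}(G)\,\{X\in\mathfrak t: M^X=M^T\}.$$

**Theorem.** *Suppose that $\mu$ is proper and that $\alpha$ is a $D$-closed polynomial form. Suppose that the submanifold $M\subset\mathbb R^d$, the group $G$, the action, $\omega$, $\mu$ and $\alpha$ are definable.*

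1. *For $s>0$ and $\phi$ in the Schwartz space $\mathcal S(\mathfrak g)$, the outer integral in*
$$\langle I_s,\phi\rangle=\int_M\Big(\int_{\mathfrak g}\alpha(X)\,e^{is\tilde\omega(X)}\phi(X)\,dX\Big)\tag{1}$$
*converges absolutely, and $I_s$ is a tempered distribution.*

2. *The set $M^T$ is compact and $\mathfrak g^\circ$ is open and dense. On $\mathfrak g^\circ$, the distribution $I_s$ equals the function*
$$F_s(X)=\int_{M^X}\frac{\alpha(X)\,e^{is\tilde\omega(X)}}{e_X}.$$

3. *The function $F_s(X)$ is $\operatorname{Ad}(G)$-invariant and smooth in $(s,X)\in\mathbb R\times\mathfrak g^\circ$. As distributions on $\mathfrak g^\circ$,*
$$\int_M^{\rm distrib}\alpha\;:=\;\lim_{s\to0^+}I_s\;=\;\int_{M^X}\frac{\alpha(X)}{e_X}.$$

### Previous results

For compact $M$ the formula is due to Berline–Vergne [BV1] and Atiyah–Bott [AB], and for $\alpha=1$ to Duistermaat–Heckman [DH]. For non-compact coadjoint orbits it goes back to Rossmann [R], with a proof by localization in [BV2]. Prato and Wu [PW] treated $\alpha=1$ when a component of $\mu$ is proper and bounded on one side. Paradan [P] studied general proper moment maps and localized at the critical set of $|\mu|^2$.

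The general theorem is Libine's [L, Proposition 8, Theorems 10 and 13]. He proves the formula on the set $\mathfrak g'$ of strongly regular elements, which is an open subset of $\mathfrak g^\circ$. He also assumes that the action has *no zeroes at infinity* [L, Definition 9]. This means that $M^T$ is compact and that some subanalytic Riemannian metric satisfies
$$|V_X|^2\ge c,\qquad |V_X|^2\ge c\,|(V_{E^a},V_{E^b})|$$
outside a relatively compact neighbourhood of $G\cdot M^T$. Here $E^a$ is a basis of $\mathfrak g$, and $c>0$ is locally uniform in $X\in\mathfrak g'$.

His proof, the only one I know in this generality, follows [BV2]. It averages the metric over $G$ and localizes on $\{|\mu|\le R\}$, which leaves a boundary term containing powers of $|V_X|^{-2}$. To show that this term tends to zero, it uses a growth lemma for integrals over the level sets $\{|\mu|=R\}$, applied to averages of subanalytic forms. It also uses uniform bounds on all $X$-derivatives of $|V_X|^{-2}$, which give uniform decay of a family of Fourier transforms. These estimates are additional to the one that makes (1) converge.

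### What is new

We construct an invariant polynomial $P$ with $\{P\neq0\}=\mathfrak g^\circ$, and a compactly supported polynomial form $\tau^{n+1}$, such that
$$P^{n+1}I_s=\int_M\tau^{n+1}\alpha\,e^{is\tilde\omega}\qquad\text{on all of }\mathfrak g .$$
The theorem then follows from the classical formula.

The metric, the boundary term and all the estimates attached to them disappear. The only estimate left is the one that makes (1) converge, and we prove it in full. The auxiliary forms need not be definable, and their growth at infinity is irrelevant. The result is also stronger: the hypothesis on zeroes at infinity is dropped entirely, and $X$ need not be regular.

Two ideas are borrowed. The first is that equivariant cohomology is torsion away from the fixed points, which is the Borel localization principle as used in [AB]. The second is Paradan's observation that Stokes' theorem applies to test functions with compactly supported Fourier transform [P, Lemmas 2.11 and 2.12]. We prove both in the form needed. No result of [L] is used.

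## 2. Standard facts

We use the slice theorem, invariant partitions of unity, and the following three facts.

**Definability** [DM]. First-order definitions and differentiation preserve definability. A definable set has finitely many connected components, and the fibres of a definable map have a uniformly bounded number of components. Polynomial boundedness means that each definable function of $R\in\mathbb R$ is $O(R^k)$ for some $k$ as $R\to+\infty$.

**Chevalley's restriction theorem.** Every $N_G(T)$-invariant polynomial on $\mathfrak t$ extends uniquely to a $G$-invariant polynomial on $\mathfrak g$. (The disconnected case follows from the connected one, since $G=G^0N_G(T)$.)

**The classical localization formula** [BGV, Theorem 7.13]. If $\gamma$ is a smooth $D$-closed equivariant form supported in a compact subset of $M$, then
$$\int_M\gamma(X)=\int_{M^X}\frac{\gamma(X)}{e_X}.\tag{2}$$
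This is usually stated for closed manifolds. To obtain (2), extend $\gamma$ by zero to the double of $\{|\mu|^2\le r\}$, where $r$ is a large regular value.

## 3. Two lemmas

The first lemma contains everything we need from definability.

**Lemma 1.** *Under the hypotheses of the theorem:*

*(a) only finitely many subspaces $\mathfrak t_m$ occur;*

*(b) $M^T$ is compact;*

*(c) for each smooth definable $2n$-form $\eta$ there is an $N$ with $\int_M(1+|\mu|)^{-N}|\eta|<\infty$.*

*Proof.* (a) The orthogonal projections onto the subspaces $\mathfrak t_m$ form a definable subset of $\operatorname{End}(\mathfrak t)$. It is countable, because $T$ has only countably many subtori. Its components are therefore points, so it is finite.

(b) The closed submanifold $M^T$ is definable, so it has finitely many components. For $X\in\mathfrak t$, the function $\mu(X)$ is constant on each of them, since $d\mu(X)=-\iota_X\omega$ vanishes there. For $X\in[\mathfrak t,\mathfrak g]$, it vanishes on $M^T$ by equivariance. As $\mathfrak g=\mathfrak t\oplus[\mathfrak t,\mathfrak g]$, the set $\mu(M^T)$ is finite. Now use properness.

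(c) Give $M$ the metric induced from $\mathbb R^d$. Let $\rho(R)$ be the maximum of $|x|+\|\eta_x\|$ on the compact set $M_R=\{|\mu|\le R\}$. This function is definable, so it grows at most polynomially.

The volume density of $M$ is at most $\sum_J|dx_J|$, where $x_J:M\to\mathbb R^{2n}$ runs over the coordinate projections and $dx_J$ is the pulled-back volume form. On the definable open set $\{dx_J\ne0\}$, the map $x_J$ is a local diffeomorphism. Its fibres there are discrete, so they have at most $c$ points for some constant $c$. Changing variables gives
$$\int_{M_R}|\eta|\le\rho(R)\sum_J\int_{M_R}|dx_J|\le c\binom d{2n}\rho(R)\,\big(2\rho(R)\big)^{2n}=O(R^k)$$
for some $k$. Summing over the shells $j\le|\mu|<j+1$ gives (c) with $N=k+2$. ∎

**Lemma 2.** *Let $U$ be a $G$-manifold, and let $P$ be an invariant polynomial on $\mathfrak g$ that vanishes on $\mathfrak g_m$ for every $m\in U$. Then there is a polynomial form $\lambda:\mathfrak g\to\Omega^1(U)$ with $\iota_X\lambda(X)=P(X)$.*

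*Proof.* First let $U=G/H$. Write $X=X'+X''$ according to $\mathfrak g=\mathfrak h\oplus\mathfrak h^\perp$. At the base point, the tangent space is $\mathfrak h^\perp$ and $V_X=X''$. At that point set
$$\lambda(X)(Y)=\int_0^1 dP_{X'+tX''}(Y)\,dt,\qquad Y\in\mathfrak h^\perp .$$
Then $\lambda(X)(X'')=P(X)-P(X')=P(X)$. The formula is $H$-equivariant, so translation by $G$ gives a solution on $G/H$. Its degree in $X$ is at most $\deg P$.

In general, the slice theorem gives each orbit an invariant neighbourhood with a smooth equivariant retraction onto that orbit. Pull back the solutions by these retractions and patch them with an invariant partition of unity. Both operations preserve the equation and the bound on the degree. ∎

## 4. Proof of the theorem

**Step 1: convergence.** Put $\hat\phi(\xi)=\int_{\mathfrak g}e^{i\langle\xi,X\rangle}\phi(X)\,dX$. Any polynomial form can be expanded as $\beta(X)=\sum_jQ_j(X)\beta_j$, with distinct monomials $Q_j$ and ordinary forms $\beta_j$. Then
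$$\int_{\mathfrak g}\beta(X)\,e^{is\tilde\omega(X)}\phi(X)\,dX=\sum_j\widehat{Q_j\phi}(s\mu)\;\beta_j\,e^{is\omega}.\tag{3}$$
For $\beta=\alpha$, the forms $\beta_je^{is\omega}$ are definable. For fixed $s>0$ and any $N$, the function $|\widehat{Q_j\phi}(s\mu)|$ is at most $(1+|\mu|)^{-N}$ times a continuous seminorm of $\phi\in\mathcal S(\mathfrak g)$. So Lemma 1(c) proves part 1.

**Step 2: the polynomial.** By Lemma 1(a), the subspaces $\mathfrak t_m\ne\mathfrak t$ form a finite list $\mathfrak t_1,\dots,\mathfrak t_r$, which $N_G(T)$ permutes. By Chevalley's theorem there is an invariant polynomial $P$ on $\mathfrak g$ with
$$P(X)=\prod_{j=1}^r\operatorname{dist}(X,\mathfrak t_j)^2\qquad(X\in\mathfrak t).$$
For $X\in\mathfrak t$, we have $P(X)\ne0$ exactly when $M^X=M^T$. Every element of $\mathfrak g$ is conjugate into $\mathfrak t$, so $\mathfrak g^\circ=\{P\neq0\}$. This set is open and dense.

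Let $K=G\cdot M^T$, which is compact by Lemma 1(b). If $P(X)\neq0$, then $M^X\subset K$. Equivalently, $P$ vanishes on $\mathfrak g_m$ for every $m\notin K$.

**Step 3: the compactly supported form.** Apply Lemma 2 to $M\setminus K$. Multiply the resulting form by a smooth function of $|\mu|^2$ that is $0$ near $K$ and $1$ outside a compact set. Extend the product by zero to $M$, and call it $\lambda$. Put
$$\tau=P-D\lambda .$$
This form is even and $D$-closed, and it equals $P$ near $K$. Outside a compact set it equals the $2$-form $-d\lambda$. Since $\dim M=2n$, *the form $\tau^{n+1}$ has compact support.* Hence
$$H_s(X)=\int_M\tau(X)^{n+1}\alpha(X)\,e^{is\tilde\omega(X)}$$
is smooth on $\mathbb R\times\mathfrak g$, invariant, and of polynomial growth in $X$. For $X\in\mathfrak g^\circ$ we have $\tau=P$ near $M^X$, so (2) gives
$$H_s=P^{n+1}F_s\qquad\text{on }\mathfrak g^\circ,\text{ for all }s\in\mathbb R.\tag{4}$$

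**Step 4: Stokes' theorem.** Since $P-\tau=D\lambda$, we have
$$P^{n+1}\alpha-\tau^{n+1}\alpha=D\beta,\qquad\text{where }\ \beta=\lambda\sum_{j=0}^nP^j\tau^{n-j}\alpha .$$
Multiply by the $D$-closed form $e^{is\tilde\omega}$, with $s>0$. A contraction has no top-degree part, so
$$(P^{n+1}-\tau^{n+1})\,\alpha\,e^{is\tilde\omega}=d\big(\beta e^{is\tilde\omega}\big)\qquad\text{in degree }2n.$$

Take $\phi\in\mathcal S(\mathfrak g)$ with $\hat\phi$ compactly supported. Each $\widehat{Q_j\phi}$ is a constant multiple of a derivative of $\hat\phi$. So the form (3) is supported in $(s\mu)^{-1}(\operatorname{supp}\hat\phi)$, which is compact because $\mu$ is proper. By Stokes' theorem,
$$\langle I_s,P^{n+1}\phi\rangle-\int_{\mathfrak g}H_s\,\phi\,dX=\int_Md\Big(\int_{\mathfrak g}\beta\,e^{is\tilde\omega}\phi\,dX\Big)=0 .$$
Such $\phi$ are dense in $\mathcal S(\mathfrak g)$. The left side is continuous on $\mathcal S(\mathfrak g)$, because $I_s$ and $H_s$ are tempered. Therefore
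$$P^{n+1}I_s=H_s\qquad\text{on all of }\mathfrak g.\tag{5}$$

On $\mathfrak g^\circ$ we may divide (4) and (5) by $P^{n+1}$. This gives $I_s=F_s$, which completes part 2. It also shows that $F_s=H_s/P^{n+1}$ is invariant and smooth on $\mathbb R\times\mathfrak g^\circ$. Thus $F_s\to F_0$ uniformly on compact subsets of $\mathfrak g^\circ$ as $s\to0$, which proves part 3. ∎

## 5. Remarks

1. Definability entered only through Lemma 1. The theorem therefore holds for any smooth Hamiltonian manifold with proper moment map, provided (a) and (b) hold and (c) holds for the finitely many top-degree coefficients of $\alpha e^{is\omega}$.

2. Some polynomial factor in (5) is necessary. Let the circle act on $T^*S^1$, with $\omega=dt\wedge d\theta$, $\mu=t$ and $\alpha=1$. Then $I_s=4\pi^2i\,\delta_0$, which is not a function. Here $K$ is empty, $P=X^2$, and we may take $\lambda=X\,d\theta$. Then $\tau=0$, and (5) reads $X^4\delta_0=0$.
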